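\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\newtheorem{teore}{Theorem}[section]
\newtheorem{pro}[teore]{Proposition}
\newtheorem{lem}[teore]{Lemma}
\newtheorem{coro}[teore]{Corollary}
\theoremstyle{remark}
\newtheorem{obs}[teore]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\ub}{\mathbf u}
\newcommand{\vb}{\mathbf v}
\newcommand{\wb}{\mathbf w}
\newcommand{\zb}{\mathbf z}
\newcommand{\cb}{\mathbf c}
\newcommand{\psib}{\boldsymbol\psi}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Ri}{\mathcal R}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ep}{\varepsilon}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\osc}{osc}
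\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Blow-up below the traveling wave level]{Blow-up below the traveling wave level for quadratic-type Schr\"odinger systems in dimensions five and six}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q55, 35B44, 35B45}
\keywords{Schr\"odinger system; Blow-up; Traveling waves; Mass-resonance; Energy-critical}

\begin{document}

\begin{abstract}
We study $l$-component Schr\"odinger systems with quadratic-type interactions in dimensions five and six, without mass-resonance. We prove that every solution on the unstable side of the mountain pass level of traveling waves, for any admissible frequency and velocity, blows up in finite time. No symmetry or decay is assumed, and the criterion reaches arbitrarily large energies. In dimension six, at zero frequency and velocity, finite charge is not needed either. We also show, at every energy, that charge and energy control the time averages of the kinetic energy of a global solution.
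\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We consider, in dimension $n=5$ or $n=6$, the Cauchy problem
\begin{equation}\label{sys}
\begin{cases}
i\alpha_k\partial_tu_k+\gamma_k\Delta u_k-\beta_ku_k+f_k(\ub)=0,\qquad k=1,\dots,l,\\
\ub(\cdot,0)=\ub_0,
\end{cases}
\end{equation}
for $\ub=(u_1,\dots,u_l):\R^n\times\R\to\mathbb C^l$, with $\alpha_k,\gamma_k>0$ and $\beta_k\ge0$. The basic example is
\begin{equation}\label{two}
i\partial_tu+\Delta u=-2\overline uv,\qquad i\partial_tv+\kappa\Delta v=-u^2,\qquad\kappa>0 .
\end{equation}
We work under the first five assumptions of Noguera and Pastor \cite{NP}:
\begin{itemize}
\item[(H1)] $f_k(\mathbf 0)=0$;
\item[(H2)] the first derivatives of $f_k$ are globally Lipschitz;
\item[(H3)] $f_k=2\,\partial(\re F)/\partial\overline z_k$ for some $F:\mathbb C^l\to\mathbb C$;
\item[(H4)] $\im\sum_k\sigma_kf_k(\zb)\overline z_k\equiv0$ for some $\sigma_1,\dots,\sigma_l>0$;
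\item[(H5)] $F(\lambda\zb)=\lambda^3F(\zb)$ for $\lambda>0$.
\end{itemize}
Their assumptions (H6)--(H8) will be needed only in Corollary \ref{cor}. Put
\[
K(\ub)=\sum_k\gamma_k\|\nabla u_k\|_2^2,\qquad P(\ub)=\re\int F(\ub)\,dx .
\]
The flow conserves the charge, the energy and the momentum,
\[
Q=\sum_k\frac{\alpha_k\sigma_k}2\|u_k\|_2^2,\qquad E=K+\sum_k\beta_k\|u_k\|_2^2-2P,\qquad \M=\sum_k\alpha_k\im\int\overline u_k\nabla u_k\,dx .
\]
The system is \emph{mass-resonant} if (H4) holds with $\sigma_k$ equal to $m_k:=\alpha_k/(2\gamma_k)$. For \eqref{two} this means $\kappa=1/2$. Without mass-resonance there is no Galilean invariance, and Glassey's convexity argument is not available.

Let $\psib$ be a ground state of the system with $\beta_k=0$ (see Subsection \ref{ss.gs}) and let $\E=K-2P$. The main theorem of \cite{NP} states that a \emph{radial} $\ub_0\in\mathbf H^1$ blows up in finite time if
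\begin{equation}\label{old}
\begin{aligned}
&Q(\ub_0)E(\ub_0)<Q(\psib)\E(\psib),&&Q(\ub_0)K(\ub_0)>Q(\psib)K(\psib)&&(n=5),\\
&E(\ub_0)<\E(\psib),&&K(\ub_0)>K(\psib)&&(n=6).
\end{aligned}
\end{equation}
For \eqref{two} this is due to Inui, Kishimoto and Nishimura \cite{IKN}. Dinh and Forcella \cite{DF} treated cylindrically symmetric data, and Nguyen and Dinh \cite{ND} treated radial data in dimension four. For the scalar equation without symmetry or finite variance, only an alternative between blow-up and unbounded growth was known for a long time \cite{HR,DWZ}. Yang \cite{Y} and Liu and Yang \cite{LY} recently proved finite time blow-up below the ground state when the critical Sobolev index is in $(0,1/2]$. Their argument uses that the momentum density is the mass current, which for \eqref{sys} amounts to mass-resonance. For the scalar energy-critical equation, Ma, Miao, Yang, Zhang and Zheng \cite{MMYZZ} removed the finite mass assumption for radial data.

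Our purpose is to remove the symmetry from the theorem of \cite{NP} and, at the same time, to raise its threshold. The profiles of traveling waves $u_k=e^{i\sigma_k\omega t/2}\phi_k(x-\cb t)$ are the critical points of
\[
S=E+\omega Q-\cb\cdot\M=H-2P,
\]
where
\begin{equation}\label{H}
H(\ub)=\sum_k\gamma_k\|(\nabla-im_k\cb)u_k\|_2^2+b_k\|u_k\|_2^2,\qquad b_k=\beta_k+\frac{\alpha_k}2(\sigma_k\omega-m_k|\cb|^2).
\end{equation}
We call $(\omega,\cb)\in\R\times\R^n$ \emph{admissible} if all $b_k\ge0$ and the mountain pass level
\begin{equation}\label{level}
\mm=\mm(\omega,\cb)=\inf\Big\{\frac{H(\vb)^3}{27P(\vb)^2}:\ \vb\in\mathbf H^1,\ P(\vb)>0\Big\}
\end{equation}
is positive. Theorem \ref{main} asserts that \emph{every} $\ub_0\in\mathbf H^1$ with
\[
S(\ub_0)<\mm,\qquad H(\ub_0)<3P(\ub_0)
\]
for some admissible pair blows up in finite time in both directions. If $n=6$ and $(\omega,\cb)=(0,0)$, the theorem holds in the whole energy space, which is $\dot{\mathbf H}^1$ when all $\beta_k$ vanish. The criterion contains \eqref{old}, applies to data of arbitrarily large energy, and implies that all minimizing traveling waves are unstable by blow-up. For \eqref{two}, such waves and their potential wells were studied by Fukaya, Hayashi and Inui \cite{FHI}. Our second result, Theorem \ref{avg}, has no threshold: the time averages of $K$ along any global $\mathbf H^1$ solution are bounded in terms of $Q$ and $E$.

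The proof starts from the observation that the set visited by the concentrations of charge has small Hausdorff content in some dimension less than $n-3$. The stress tensor integrated in time is almost divergence free, so near this set it has rank at most $n-4$. This gives a virial identity in four directions, which vary from place to place. The link between rank and dimension for divergence free measures is a known principle \cite{DR,ADHR,GR}, of which we prove the quantitative version that we need. In the remaining $n-4$ directions we use a vector field that follows the charge. Its construction extends the one-dimensional projection and averaging device of \cite{Y,LY} to two dimensions, and it does not rely on a sign for the time derivative.

Section \ref{s.pre} contains notation and known facts. Section \ref{s.field} constructs the vector field just mentioned. In Section \ref{s.avg} we analyze the stress tensor and prove Theorem \ref{avg}. The blow-up results are stated and proved in Section \ref{s.blow}.

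\section{Preliminaries}\label{s.pre}

\subsection{Notation}
Throughout, $d=n-4\in\{1,2\}$. A \emph{plane} is a $d$-dimensional subspace $\Pi\subset\R^n$, so that $\dim\Pi^\perp=4$. We write $a\lesssim b$ for $a\le Cb$. Until Section \ref{s.blow}, constants depend only on $n,l,\alpha_k,\gamma_k,\sigma_k,F$, and in particular not on the $\beta_k$. The Hardy--Littlewood maximal operator is $\mathsf M$, and $I_1g=|x|^{1-n}*g$. By $\phi_\epsilon$ we denote an even nonnegative mollifier supported in $B(0,\epsilon/2)$. Cutoff functions take values in $[0,1]$. We identify densities with measures.

\subsection{Local theory and conservation laws}
For $\ub_0\in\mathbf H^1$ there is a unique maximal solution in $\mathcal C(I;\mathbf H^1)\cap L^2_{loc}(I;\mathbf W^{1,2n/(n-2)})$. If $n=5$, it is global whenever its $\mathbf H^1$ norm stays bounded; see \cite[Section 2.4]{NP}.

For $n=6$ we also use the energy space
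\[
\mathbf X=\{\ub\in\dot{\mathbf H}^1(\R^6):\ \beta_ku_k\in L^2\text{ for all }k\}.
\]
The Strichartz estimates and the bound $\|u\nabla v\|_{L^1L^2}\lesssim\|\nabla u\|_{L^2L^3}\|\nabla v\|_{L^2L^3}$ give, by the usual contraction, a unique maximal solution in $\mathcal C(I;\dot{\mathbf H}^1)\cap L^2_{loc}(I;\dot{\mathbf W}^{1,3})$ that depends continuously on the data. The Duhamel term lies in $\mathcal C(I;\mathbf L^2)$, because $f_k(\ub)\in L^2_{loc}L^{3/2}$. Hence $\mathbf X$ and $\mathbf H^1$ are preserved, and $E$ is conserved on $\mathbf X$ by density. A \emph{solution} is one of either kind.

Define
\begin{gather*}
\rho=\sum_k\frac{\alpha_k\sigma_k}2|u_k|^2,\qquad j=\sum_k\sigma_k\gamma_k\im(\overline u_k\nabla u_k),\qquad p=\frac12\sum_k\alpha_k\im(\overline u_k\nabla u_k),\\
A=\sum_k\gamma_k\re(\nabla u_k\otimes\nabla\overline u_k),\qquad G=\frac12\re F(\ub),\qquad q=\frac14\nabla\sum_k\gamma_k|u_k|^2 .
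\end{gather*}
Let $e$ be the trace of $A$, and $e_V$ its trace on a subspace $V$. Then $K=\int e$ and $2P=4\int G$. We have $|G|\lesssim|\ub|^3$, but $G$ has no sign. Also $A\ge0$, and
\begin{equation}\label{CS}
|j\cdot\zeta|^2+|p\cdot\zeta|^2+|q\cdot\zeta|^2+|\nabla\rho\cdot\zeta|^2\lesssim\rho\,A\zeta\cdot\zeta,\qquad\zeta\in\R^n .
\end{equation}
By (H3) and (H5), $\re\sum\overline f_ku_k=6G$ and $\re\sum\overline f_k\nabla u_k=2\nabla G$. Together with (H4) this gives
\begin{equation}\label{laws}
\partial_t\rho+\dv j=0,\qquad\partial_tp+\dv A-\nabla G=\nabla\dv q .
\end{equation}
The computation is justified by mollification, since $\nabla f_k(\ub)\in L^1_{loc}L^2$.

Given a compact interval $J\subset I$ and a real Lipschitz function $\theta$ supported in $J$, we write
\[
\av g=\int\theta^2g\,dt,\qquad e^*=(\mathsf M|\nabla\ub|)^2,\qquad\mu=\av{e^*},\qquad\nu=\av\rho,\qquad\nu'=\int\theta'^2\rho\,dt .
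\]
Note that $e\lesssim e^*$ and $\int e^*\lesssim K$. Let $X(x,t)$ be a Lipschitz vector field with compact support in $x$ and with $\nabla\dv X$ bounded. Then \eqref{laws} gives
\begin{equation}\label{vir}
\int\av{G\dv X}\,dx=\int\av{A:DX+q\cdot\nabla\dv X+p\cdot\partial_tX}\,dx+\iint(\theta^2)'p\cdot X\,dx\,dt .
\end{equation}
We shall also use the Hedberg-type inequality
\begin{equation}\label{hed}
|\ub|^3\lesssim\sqrt{\rho^*}\,e^*,\qquad\text{where}\quad\rho^*(x):=\sup_{r>0}r^{-d}\int_{B(x,r)}\rho\lesssim\|\ub\|_{n/2}^2 .
\end{equation}
It follows by optimizing in $r$ the bound $|\ub(x)|\lesssim r\,\mathsf M|\nabla\ub|(x)+r^{-2}\sqrt{\rho^*(x)}$.

A solution on $[-1,1]$ is called \emph{$\ep_0$-small} if $\ub=\vb+\wb$ with
\[
\|\vb(t)\|_2+\|\wb(t)\|_{n/2}\le\ep_0,\qquad|t|\le1 .
\]
The function $\ub^{T,t_0}(x,t)=T\ub(\sqrt Tx,t_0+Tt)$ solves \eqref{sys} with $T\beta_k$ in place of $\beta_k$. This rescaling multiplies $Q$ by $T^{-d/2}$, multiplies $K$, $P$ and $E$ by $T^{1-d/2}$, and preserves the $L^{n/2}$ norm.

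\begin{lem}\label{small}
If $\ub$ is a solution on $[0,\infty)$ and $\ep_0>0$, then $\ub^{T,T}$ is $\ep_0$-small for all large $T$.
\end{lem}
\begin{proof}
For finite charge take $\wb=0$. Otherwise $n=6$. Let $\wb$ be the linear solution with $\widehat\wb(0)=1_{|\xi|^2\le1/T}\widehat\ub_0$, and let $\vb=\ub-\wb\in\mathcal C([0,\infty);\mathbf H^1)$. As $T\to\infty$ we have $\|\vb(0)\|_2^2=o(T)$. By Bernstein's inequality, uniformly in $t$,
\[
\|\wb\|_3=o(1),\qquad\|\wb\|_\infty=o(T^{-1}),\qquad\|\wb\|_4^2=o(T^{-1/2}).
\]
By (H4), $|\frac d{dt}Q(\vb)|\lesssim\int|\wb||\vb|^2+|\wb|^2|\vb|$. Gronwall's inequality gives $\|\vb\|_2^2=o(T)$ on $[0,2T]$.
\end{proof}

\subsection{Ground states}\label{ss.gs}
Suppose here that (H6)--(H8) of \cite{NP} also hold. We need only the following consequences, taken from \cite[Sections 2.4 and 3]{NP}. First, $P(\vb)\le P(|v_1|,\dots,|v_l|)$. Second, the system with $\beta_k=0$ has a ground state $\psib$, of frequency $1$ if $n=5$ and of frequency $0$ if $n=6$. Finally, for $\vb$ with nonnegative components,
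\begin{equation}\label{GN}
\begin{aligned}
&P(\vb)\le2\cdot5^{-5/4}Q(\psib)^{-1/2}Q(\vb)^{1/4}K(\vb)^{5/4},&&\E(\psib)=Q(\psib)=\tfrac15K(\psib)&&(n=5),\\
&P(\vb)\le3^{-3/2}\E(\psib)^{-1/2}K(\vb)^{3/2},&&\E(\psib)=\tfrac13K(\psib)&&(n=6).
\end{aligned}
\end{equation}

\section{Vector fields adapted to a moving density}\label{s.field}

This section does not involve \eqref{sys}. We work on $\T^d=(\R/10\mathbb Z)^d$, $d\le2$. Here $\overline f$ is the mean of $f$, and
\[
\|f\|_{-1}=\|\nabla\Delta^{-1}(f-\overline f)\|_2,\qquad\Ri f=D^2\Delta^{-1}(f-\overline f).
\]
Our aim is the following result.

\begin{pro}\label{field}
Let $\varrho\in\mathcal C^1(\T^d\times J)$ be positive, with $\overline\varrho\le1/10$ independent of $t$. Suppose that $\partial_t\varrho=-\dv\mathsf j+\mathsf s-\overline{\mathsf s}$ with $\mathsf j,\mathsf s$ continuous. Then there is $h:\T^d\times J\to[0,1]$ such that $h=1$ on $\{\varrho>2\}$ and $\overline h\le4\overline\varrho$ is independent of $t$. The field $Y=\nabla\Delta^{-1}(h-\overline h)$ is Lipschitz from $J$ to $L^2$, satisfies $|DY|\lesssim1$, and for a.e.\ $t$
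\[
\int(|\nabla h|^2+|\partial_tY|^2)\varrho\lesssim\int\frac{|\nabla\varrho|^2+|\mathsf j|^2+\overline\varrho^{\,1/2}\mathsf s^2}\varrho .
\]
\end{pro}

\subsection{Partial balayage}
We recall the obstacle problem on the torus \cite{GRo,KS}. Let $f\ge0$ and $\varpi>0$ be continuous, and let $\lambda\int\varpi>\int f$. There is $w_\lambda\ge0$, in $W^{2,s}$ for all $s<\infty$, such that
\[
f+\Delta w_\lambda\le\lambda\varpi,\qquad\text{with equality on }\Omega_\lambda=\{w_\lambda>0\}.
\]
Off $\Omega_\lambda$ one has $\Delta w_\lambda=0$ a.e., so that $\lambda\int_{\Omega_\lambda}\varpi=\int_{\Omega_\lambda}f$. By the maximum principle, $w_\lambda$ is the least continuous $w\ge0$ with $f+\Delta w\le\lambda\varpi$. Define
\[
\Lambda_\varpi f(y)=\inf\{\lambda:\ f+\Delta w\le\lambda\varpi\text{ for some continuous }w\ge0\text{ with }w(y)=0\},
\]
and put $\Lambda=\Lambda_1$. Minimality gives $\{\Lambda_\varpi f>\lambda\}\subset\Omega_\lambda\subset\{\Lambda_\varpi f\ge\lambda\}$.

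The operator $\Lambda_\varpi$ is monotone and sublinear, and $\Lambda_\varpi f\le\sup f/\varpi$. The identity for $\int_{\Omega_\lambda}\varpi$ is a weak type $(1,1)$ bound. So the Marcinkiewicz argument yields the first of the inequalities
\begin{equation}\label{max}
\int(\Lambda_\varpi f)^2\varpi\lesssim\int\frac{f^2}\varpi,\qquad f\le\Lambda f\le\Lambda_\varpi f\cdot\Lambda\varpi .
\end{equation}
The second holds because a strictly superharmonic function has no local minimum. The third follows by adding supersolutions. Moreover $\Lambda$ commutes with translations and is a contraction in $L^\infty$, so $\Lambda f$ is continuous.

Now let $\varpi=1$ and $[f]_\lambda=f+\Delta w_\lambda\in[0,\lambda]$. Since $\int w_\lambda(g-[f]_\lambda)\le0$ whenever $g\le\lambda$, the function $[f]_\lambda$ is the $\|\cdot\|_{-1}$-projection of $f$ on the convex set $\{g\le\lambda,\ \overline g=\overline f\}$. For $\overline f<1$ we average over the level, as in \cite{Y}:
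\begin{equation}\label{B}
\mathcal Bf:=\int_1^2[f]_\lambda\frac{d\lambda}\lambda=a-1+\min(f,2)\log\frac2a,\qquad a=\min(\max(\Lambda f,1),2).
\end{equation}
Then $0\le\mathcal Bf\le1$, $\overline{\mathcal Bf}=\overline f\log2$, and $\mathcal Bf=1$ on $\{\Lambda f>2\}$. If $f$ is Lipschitz, so is $\mathcal Bf$.

\begin{lem}\label{bal}
Let $f,f'\ge0$ be continuous, with $\overline f=\overline{f'}<1$.
\begin{itemize}
\item[(i)] $\|\mathcal Bf-\mathcal Bf'\|_{-1}\le\|f-f'\|_{-1}$ and $\|\mathcal Bf-\mathcal Bf'\|_2^2\lesssim\int|f-f'|^2/(1+\min(f,f'))$.
\item[(ii)] If $f$ is H\"older continuous and $|\Ri f|\le C_1$ on $\{f\le2\}$, then $|\Ri\mathcal Bf|\lesssim1+C_1$.
\item[(iii)] If $v\in L^1$ is smooth and subharmonic on $\{\Lambda f>2\}$, then $\int vf\le\int v[f]_3$.
\end{itemize}
\end{lem}
\begin{proof}
(i) Projections are contractions, which gives the first bound. Let $\varpi=1+\min(f,f')$. Where $\mathcal Bf\ne\mathcal Bf'$ we have $\min(\Lambda f,\Lambda f')\le2$, and so $\Lambda\varpi\le3$. At such points \eqref{B} and \eqref{max} give
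\[
|\mathcal Bf-\mathcal Bf'|\lesssim\Lambda|f-f'|\le3\Lambda_\varpi|f-f'| .
\]
Now apply the first inequality of \eqref{max}.

(ii) Let $\varphi_0=\Delta^{-1}(f-\overline f)\in\mathcal C^2$ and $\varphi=\varphi_0+w_\lambda$, where $1\le\lambda\le2$. The function $\varphi(\cdot+z)+\varphi(\cdot-z)-2\varphi$ is superharmonic on $\Omega_\lambda\ne\T^d$. It therefore attains its minimum at some $y\notin\Omega_\lambda$. There $w_\lambda(y)=0$ and $f(y)\le2$. So the minimum is at least the second difference of $\varphi_0$ at $y$, which is at least $-(C_1+o(1))|z|^2$. Thus $D^2\varphi\ge-C_1$. As $\Delta\varphi\le2$, we get $|D^2\varphi|\lesssim1+C_1$. Integrate in $\lambda$.

(iii) The support of $w_3$ lies in $\{\Lambda f\ge3\}$. Hence $\int v([f]_3-f)=\int w_3\Delta v\ge0$.
\end{proof}

\subsection{A majorant that controls its Riesz transforms}
If $d=2$, then $\Ri$ is unbounded on $L^\infty$, and the hypothesis of Lemma \ref{bal}(ii) has to be arranged. Rubio de Francia's iteration produces majorants with $|\Ri f|\lesssim f$. We also need Lipschitz dependence in $\|\cdot\|_{-1}$, and we obtain it by using a heat flow version of Bony's paralinearization inside the iteration.

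\begin{lem}\label{maj}
To each Lipschitz $g:\T^d\to[0,1]$ one can assign a H\"older continuous function $f=\mathcal Ng$ so that
\[
f\ge3g,\qquad\overline f=4\overline g-\overline g^2,\qquad|\Ri f|\lesssim1+f,\qquad\|\nabla f\|_2\lesssim\|\nabla g\|_2,
\]
and $\|\mathcal Ng-\mathcal Ng'\|_{-1}\lesssim\|g-g'\|_{-1}$ whenever $\overline g=\overline{g'}$.
\end{lem}
\begin{proof}
Write $U_s=e^{s\Delta}U$ and $a_U(s,y)=\sqrt s\,|\nabla U_s(y)|$. Note that $a_g\lesssim1$. Integrals in $s$ are over $(0,\infty)$.

\smallskip\noindent{\bf Step 1.} \emph{Paralinearization.}
For a family of functions $\Xi=(\Xi_s)$ put $\mathcal L\Xi=-\int\Delta e^{s\Delta}\Xi_s\,ds$. By Plancherel's theorem and the Cauchy--Schwarz inequality,
\begin{equation}\label{L}
\|\mathcal L\Xi\|_{-1}^2\lesssim\int\|\Xi_s\|_2^2\,ds,\qquad\|\nabla\mathcal L\Xi\|_2^2\lesssim\min\Big\{\int\|\Delta\Xi_s\|_2^2\,ds,\ \int\|\Xi_s\|_2^2\frac{ds}{s^2}\Big\}.
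\end{equation}
From $|\nabla U_s|\lesssim\min(\mathsf M|\nabla U|,s^{-1/2}\sup a_U)$ we also get
\begin{equation}\label{L4}
\int\|\nabla U_s\|_4^4\,ds\lesssim(\sup a_U)^2\|\nabla U\|_2^2 .
\end{equation}
Let $U$ be H\"older continuous. Let $\Phi$ be smooth, with $|\Phi'|+|\Phi''|\le M$ on a convex set containing the range of $U$. Differentiating $e^{s\Delta}\Phi(U_s)$ in $s$ and integrating, we find
\begin{equation}\label{para}
\mathcal P_\Phi U:=\Phi(\overline U)+2\mathcal L(\Phi(U_s))=\Phi(U)-\int e^{s\Delta}\big[\Phi''(U_s)(\nabla U_s,\nabla U_s)\big]ds .
\end{equation}
For two such functions with the same mean, \eqref{L} and \eqref{L4} give
\begin{equation}\label{Pest}
\|\mathcal P_\Phi U-\mathcal P_\Phi U'\|_{-1}\lesssim M\|U-U'\|_{-1},\qquad\|\nabla\mathcal P_\Phi U\|_2\lesssim M(1+\sup a_U)\|\nabla U\|_2 .
\end{equation}

\smallskip\noindent{\bf Step 2.} \emph{The first approximation.}
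On $\R^d$ let $k_s(y)=s^{3/4}(s+|y|^2)^{-d/2-3/4}$. For a function $a(s,y)\ge0$ put
\[
(\mathcal Ga)^2=\int k_s*a(s)^2\,\frac{ds}s .
\]
Let $\varphi(g)=4g-g^2$, $\pi_s=\int_0^s(s'/s)^{3/4}|\nabla g_{s'}|^2ds'$ and $f_0=\mathcal P_\varphi g-2\mathcal L\pi$. Differentiating $e^{s\Delta}\pi_s$ shows that
\[
\int e^{s\Delta}|\nabla g_s|^2ds=\mathcal L\pi+\frac34\int e^{s\Delta}\pi_s\frac{ds}s .
\]
The kernel of $\int_{s'}^\infty(s'/s)^{3/4}e^{s\Delta}\,ds/s$ is comparable to $k_{s'}$. Hence \eqref{para} yields
\begin{equation}\label{f0}
f_0=\varphi(g)+\frac32\int e^{s\Delta}\pi_s\frac{ds}s\ge3g+C^{-1}(\mathcal Ga_g)^2 .
\end{equation}
By Hardy's inequality and \eqref{L4}, $\int\|\pi_s\|_2^2s^{-2}ds\lesssim\|\nabla g\|_2^2$. If $\pi'$ corresponds to $g'$, then
\[
\sqrt s\,\|\pi_s-\pi_s'\|_2\lesssim\int_0^s(s'/s)^{1/4}\,s'\|\nabla(g-g')_{s'}\|_2\frac{ds'}{s'} .
\]
So $\int\|\pi_s-\pi'_s\|_2^2ds\lesssim\|g-g'\|_{-1}^2$, by Young's inequality for the measure $ds/s$. With \eqref{L} and \eqref{Pest} we conclude that
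\begin{equation}\label{f0est}
\|\nabla f_0\|_2\lesssim\|\nabla g\|_2,\qquad\|f_0-f_0'\|_{-1}\lesssim\|g-g'\|_{-1}.
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Pointwise bounds.}
Let $\tn a$ denote any one of $\sup a$, $\sup s^{-1/4}a$, or $\mathcal Ga(y)$ at a fixed point $y$. Each of these is finite for $a_g$. We claim that $a\mapsto k_s*a(s)$ and
\[
\mathcal Ta(s)=\int\frac{\sqrt{ss'}}{s+s'}\,k_{s+s'}*a(s')\frac{ds'}{s'}
\]
are bounded for $\tn\cdot$. Only the case of $\mathcal G$ needs comment. We have
\[
k_s*k_{s+s'}\lesssim k_{s+s'}\le(1+s/s')^{3/4}k_{s'} .
\]
The first inequality, with $s'=0$, handles the first operator. By the Cauchy--Schwarz inequality,
\[
(\mathcal Ta)^2(s)\lesssim\int\min(s/s',s'/s)^{7/8}\,k_{s+s'}*a(s')^2\frac{ds'}{s'} .
\]
The claim for $\mathcal T$ follows, because $7/8>3/4$.

The kernel of $\nabla\Ri\dv e^{s\Delta}$ on $\R^d$ is $O((s+|y|^2)^{-d/2-1})$, hence $O(s^{-1}k_s)$. Therefore $a_{\Ri\mathcal L\Xi}\lesssim\mathcal Tb$, where $b(s)=\sqrt s\,|\nabla e^{s\Delta/2}\Xi_s|$. For $\Xi_s=\Phi(U_s)$ we have $b\lesssim Mk_s*a_U(s)$. For $\Xi=\pi$ we have $b\lesssim k_s*\pi_s\lesssim\mathcal Ta_g$. Thus
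\begin{equation}\label{pt}
\tn{a_{\Ri f_0}}\lesssim\tn{a_g},\qquad\tn{a_{\Ri\mathcal P_\Phi U}}\lesssim M\tn{a_U}.
\end{equation}

\smallskip\noindent{\bf Step 4.} \emph{Iteration.}
Let $\Psi(U)=\epsilon(\sqrt{1+|U|^2}-1)$, with $\epsilon$ a small absolute constant, and define
\[
f_{m+1}=f_0+\mathcal P_\Psi(\Ri f_m).
\]
All $f_m$ have mean $\varphi(\overline g)$. By \eqref{pt} and induction, $\tn{a_{\Ri f_m}}\lesssim\tn{a_g}$ uniformly in $m$. In particular $a_{\Ri f_m}\lesssim1$, and $\Ri f_m$ and $f_m$ are bounded in $\mathcal C^{1/2}$. By \eqref{Pest}, the bounds \eqref{f0est} hold uniformly for $f_m$, and $(f_m)$ converges in $\|\cdot\|_{-1}$ to some $f$. Then $f_m\to f$ and $\Ri f_m\to\Ri f$ uniformly. Finally \eqref{para} and \eqref{f0} give
\[
f_{m+1}\ge3g+C^{-1}(\mathcal Ga_g)^2+\Psi(\Ri f_m)-C\epsilon(\mathcal Ga_{\Ri f_m})^2\ge3g+\Psi(\Ri f_m).
\]
In the limit, $f\ge3g+\Psi(\Ri f)$, which finishes the proof.
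\end{proof}

\subsection{Proof of Proposition \ref{field}}
At each time set $g=\mathcal B\varrho$, $f=\mathcal Ng$ and $h=\mathcal Bf$. The means of these functions are constant in time and at most $4\overline\varrho$. The set $O=\{\Lambda\varrho>2\}$ is open in space-time and contains $\{\varrho>2\}$. On it $g=1$, so $f\ge3$ and $h=1$. Lemmas \ref{bal}(ii) and \ref{maj} give $|DY|\lesssim1$. Applying Lemma \ref{bal}(i) to translates, we get
\[
\int|\nabla h|^2\varrho\le2\|\nabla h\|_2^2\lesssim\|\nabla f\|_2^2\lesssim\|\nabla g\|_2^2\lesssim\int|\nabla\varrho|^2/\varrho .
\]

For $1\le\lambda\le2$ let $\varphi=\Delta^{-1}([\varrho]_\lambda-\overline\varrho)$. It is Lipschitz from $J$ to $H^1$. The time derivative $\dot\varphi$ has mean zero and is harmonic on the time slices of $O$. By Lemma \ref{bal}(iii) and the embedding $H^1\subset L^4$,
\[
\int|\nabla\dot\varphi|^2\varrho\le3\|\nabla\dot\varphi\|_2^2,\qquad\int\dot\varphi^2\varrho\le\|\dot\varphi\|_4^2\,\|[\varrho]_3\|_2\lesssim\overline\varrho^{\,1/2}\|\nabla\dot\varphi\|_2^2 .
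\]
A Hilbert space projection $\mathsf P$ on a convex set satisfies $\|\mathsf Pa-\mathsf Pb\|^2\le(\mathsf Pa-\mathsf Pb,a-b)$. Applied to $\varrho$ at two nearby times, this gives
\[
\|\nabla\dot\varphi\|_2^2\le-\int\dot\varphi\,\partial_t\varrho=-\int(\nabla\dot\varphi\cdot\mathsf j+\dot\varphi\,\mathsf s).
\]
Hence $\|\nabla\dot\varphi\|_2^2\lesssim\int(|\mathsf j|^2+\overline\varrho^{\,1/2}\mathsf s^2)/\varrho$. The same bound follows for $\|\partial_tg\|_{-1}^2$, and then for $\|\partial_tY\|_2^2$, since $\mathcal N$ and $\mathcal B$ are Lipschitz for $\|\cdot\|_{-1}$. Finally $\partial_tY$ is harmonic on the slices of $O$, so Lemma \ref{bal}(iii) gives $\int|\partial_tY|^2\varrho\le3\|\partial_tY\|_2^2$. \qed

\section{Time averages of the kinetic energy}\label{s.avg}

The main result of this section holds at every energy. We write $E_+=\max(E,0)$.

\begin{teore}\label{avg}
Assume \textnormal{(H1)--(H5)} and $n\in\{5,6\}$. There is a constant $C$ such that every $\mathbf H^1$ solution on $[t_0-T,t_0+T]$ with $T\ge CQ(\ub)^{2/(n-4)}$ satisfies
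\[
\frac1T\int_{t_0-T/2}^{t_0+T/2}K(\ub(t))\,dt\le C\big(E(\ub)_++T^{(n-6)/2}\big).
\]
In particular, no $\mathbf H^1$ solution on $[0,\infty)$ has $K(\ub(t))\to\infty$ as $t\to\infty$.
\end{teore}

\subsection{Two local estimates}
A ball $B(x_0,\ell)$ is called \emph{$\delta$-light} if
\[
\int_{B(x_0,s)}\rho(t)\le\delta s^d\qquad\text{for all }s\ge\ell,\ t\in J .
\]
The number $\delta$ is always assumed small. We state the next two lemmas for $\ell=1$. By scaling they hold for any $\ell$, with $\ell^{-2}\nu$ and $\ell^2\nu'$ in place of $\nu$ and $\nu'$.

The first lemma compensates for the lack of a bound for $\int|G|$ that is linear in $K$. As in the pressure estimates for compressible fluids \cite{L}, we test the momentum equation with a solution of a divergence equation.

\begin{lem}\label{press}
Let $B=B(0,1)$ be $\delta$-light. Let $\psi(x,t)$ be Lipschitz and supported in $x\in B$, and put $[\psi]=\sup_t(\|\psi\|_{\mathcal C^{1/2}}+\sqrt\delta\|\nabla\psi\|_\infty)$. Then
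\[
\Big|\int\av{\psi G}\Big|\lesssim[\psi]\,(\mu+\nu')(3B)+\int_{2B}\av{|p|\,I_1|\partial_t\psi|}.
\]
\end{lem}
\begin{proof}
Assume $[\psi]=1$. Let $\xi\in\mathcal C_c^\infty(3B)$ be a cutoff equal to $1$ on $2B$. For $0<\epsilon<1$ put
\[
V=(|x|^2+\epsilon^2)^{-d/2}*(\xi^2\rho),\qquad Z=\{V\le2\},\qquad\beta=\beta_0(V),
\]
where $\beta_0$ is a smooth cutoff equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$. Then $\int_B\beta\le\int_BV\lesssim\delta$. Fix $0\le\chi_0\in\mathcal C_c^\infty(B)$ with integral one. There is a unique $a(t)=O(1)$ for which
\[
f=\psi\beta-a\chi_0(1-\beta)
\]
has integral zero. Let $\mathsf N$ be the gradient of the Newtonian potential, multiplied by a smooth radial cutoff that is supported in $\frac12B$ and equals $1$ near $0$. Its divergence is the Dirac mass minus a smooth function $\kappa_0$. Put
\[
X=\mathsf N*f+\operatorname{Bog}(\kappa_0*f).
\]
Here $\operatorname{Bog}$ is Bogovski\u\i's operator on $2B$, a linear right inverse of the divergence on functions of mean zero, bounded from $W_0^{m,2}$ to $W_0^{m+1,2}$ for all $m$ \cite[Section III.3]{Ga}. Then $\dv X=f$, $X$ is supported in $2B$, and $|X|\lesssim1$. We estimate the terms of \eqref{vir}. The last one is $O((\mu+\nu')(3B))$ by \eqref{CS}.

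\smallskip\noindent{\bf Claim 1.} $|DX|\lesssim1$.

Let $\osc_rf(x)$ be the mean oscillation of $f$ on $B(x,r)$. Since $D\mathsf N$ has mean zero on small spheres, $|DX(x)|\lesssim1+\int_0^1\osc_rf(x)\,dr/r$. As $\psi$ is H\"older continuous, it suffices to treat $\beta$ in place of $f$. Let $x'$ be a point of $Z$ nearest to $x$. Then $\osc_r\beta(x)=0$ for $r<|x-x'|$, and $\osc_r\beta(x)\lesssim\osc_{2r}V(x')$ for the other values of $r$. For the kernel $k=(|\cdot|^2+\epsilon^2)^{-d/2}$ we have
\[
\osc_rk(y)\lesssim\min\{r(|y|+\epsilon)^{-d-1},r^{-d}\}.
\]
Hence $\int_0^\infty\osc_rV(x')\,dr/r\lesssim V(x')\le2$.

\smallskip\noindent{\bf Claim 2.} $\int|\nabla f|^2\rho\lesssim\int_{3B}e$.

At times when $\sup V\le1$ we have $f=0$. At the other times Hardy's inequality gives $1\lesssim\|\xi\ub\|_2^{2-d}\|\nabla(\xi\ub)\|_2^d$. It follows that $\int_{3B}e\gtrsim1$, and so $\int_{3B}\rho\lesssim\delta\int_{3B}e$. This controls the terms containing $\nabla\psi$ and $\nabla\chi_0$. Since $V$ is positive and superharmonic, $\int|\nabla\log V|^2|\xi\ub|^2\le4\|\nabla(\xi\ub)\|_2^2$. This controls the term containing $\nabla\beta$.

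\smallskip\noindent{\bf Claim 3.} $\int|p||\partial_tX|\lesssim\int_{3B}e+\int_{2B}|p|\,I_1|\partial_t\psi|$.

Write $\partial_tf=g-a'\chi_0(1-\beta)$, where $|g|\lesssim|\partial_t\psi|+1_{Z\cap B}|\partial_tV|$. As $\int\partial_tf=0$, we have $|a'|\lesssim\|g\|_1$. Therefore $|\partial_tX|\lesssim I_1|g|$ on $2B$. By \eqref{laws}, $|\partial_tV|\lesssim(|x|+\epsilon)^{-d-1}*(\xi|j|)$ on $B$. So it remains to bound
\[
\iint\mathsf k(x,y)\,\xi|j|(x)\,\xi|p|(y)\,dx\,dy,\qquad\mathsf k(x,y)=\int_Z\frac{dz}{(|x-z|+\epsilon)^{d+1}|z-y|^{n-1}} .
\]
Let $s(x)=\operatorname{dist}(x,Z)+\epsilon$. Then $\mathsf k(x,y)\lesssim(|x-y|+s(x))^{-d}$. For $|x-y|\ge s(x)$ this is the composition rule for Riesz kernels. Otherwise it follows from $|x-z|+\epsilon\gtrsim|y-z|+s(x)$ on $Z$. Consequently $\int\mathsf k(x,y)\xi^2\rho(y)\,dy\lesssim V(x')\le2$. The same holds with $x$ and $y$ exchanged, because $s$ is $1$-Lipschitz. By \eqref{CS},
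\[
\xi|j|(x)\,\xi|p|(y)\lesssim(1_{3B}e)(x)\,\xi^2\rho(y)+\xi^2\rho(x)\,(1_{3B}e)(y),
\]
and the claim follows.

\smallskip
These claims give the desired bound for $\int\av{fG}$. Moreover $|\psi-f|\lesssim1_{Z\cap B}$. As $\epsilon\downarrow0$, the sets $Z\cap B$ decrease to a set on which $\rho^*\lesssim1$. There $|G|\lesssim e^*$ by \eqref{hed}. Dominated convergence completes the proof.
\end{proof}

The second lemma bounds the potential energy using the kinetic energy in any $d$ directions.

\begin{lem}\label{plane}
Let $B=B(0,1)$ be $\delta$-light, let $\chi\in\mathcal C_c^\infty(B)$ be a fixed cutoff, and let $\Pi$ be a plane. With $\Theta=(\mu+\nu+\nu')(3B)$,
\[
\Big|\int\chi\av G\Big|\lesssim\Theta^{1/2}\Big(\int_{3B}\av{e_\Pi}+(\nu+\nu')(3B)\Big)^{1/2}+\delta^{1/16}\Theta .
\]
\end{lem}
\begin{proof}
Write $x=(y,z)\in\Pi\times\Pi^\perp$. With $\xi$ as above, regard $\mathsf r=\int\xi^2\rho\,dz$ as a function on $\T^d$. Let $\kappa(y)=|y|^{1/2-d}\in L^1(\T^d)$ and
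\[
\varrho=\delta^{-1/2}\phi_\epsilon*(\mathsf r+\kappa*\mathsf r)+a(t).
\]
Here $a(t)>0$ is chosen so that $\overline\varrho=C\sqrt\delta$ for all $t$. By \eqref{laws},
\[
\partial_t\mathsf r=-\dv_y\int\xi^2j_\Pi\,dz+\int\nabla(\xi^2)\cdot j\,dz,
\]
where $j_\Pi$ is the projection of $j$ on $\Pi$. So Proposition \ref{field} applies. By \eqref{CS} and the Cauchy--Schwarz inequality, the resulting $h$ and $Y$ satisfy
\[
\sqrt\delta\int(|\nabla h|^2+|\partial_tY|^2)\varrho\lesssim\mathcal D:=\int_{3B}(e_\Pi+\rho+\delta^{1/4}e).
\]
Let $h_\epsilon=\phi_\epsilon*h$ and $Y_\epsilon=\phi_\epsilon*Y$. Jensen's inequality gives
\begin{equation}\label{D}
\int\big(|\nabla h_\epsilon|^2+|\partial_tY_\epsilon|^2+(\kappa*|\partial_tY_\epsilon|)^2\big)\mathsf r\,dy\lesssim\mathcal D .
\end{equation}
Put $X=\chi Y_\epsilon(y,t)$ and $\psi=\overline h\chi-Y_\epsilon\cdot\nabla\chi$. Then
\[
\chi=\dv X+\psi+\chi(1-h_\epsilon),
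\]
and we treat the three terms in turn.

Since $X$ takes values in $\Pi$ and $A\ge0$, we have $|A:DX|\lesssim\sqrt{e_\Pi e}$. So \eqref{vir}, \eqref{CS} and \eqref{D} give
\[
\Big|\int\av{G\dv X}\Big|\lesssim\Theta^{1/2}\big(\av{\mathcal D}+\nu'(3B)\big)^{1/2}.
\]

Next, $\|Y\|_\infty\lesssim\|h\|_4\lesssim\delta^{1/8}$ and $|DY|\lesssim1$. Hence $[\psi]\lesssim\delta^{1/16}$. Integrating the kernel of $I_1$ in $z$, we find $I_1|\partial_t\psi|\lesssim\kappa*|\partial_tY_\epsilon|$ on $2B$. Lemma \ref{press} and \eqref{D} now give
\[
\Big|\int\av{\psi G}\Big|\lesssim\delta^{1/16}\Theta+\Theta^{1/2}\av{\mathcal D}^{1/2}.
\]

Finally, $h=1$ where $\phi_\epsilon*\mathsf r>2\sqrt\delta$. The Gagliardo--Nirenberg inequality in $\R^4$ reads $\int|\xi\ub|^3dz\lesssim\mathsf r^{1/2}\int|\nabla_z(\xi\ub)|^2dz$. Therefore
\[
\limsup_{\epsilon\to0}\int\av{\chi(1-h_\epsilon)|G|}\lesssim\Big\langle\int_{\{\mathsf r\le2\sqrt\delta\}}\int|\xi\ub|^3\,dz\,dy\Big\rangle\lesssim\delta^{1/4}\Theta .\qedhere
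\]
\end{proof}

\subsection{A virial identity in four directions}

\begin{pro}\label{dec}
For each $\ep\in(0,1)$ there is $\ep_0>0$ with the following property. Let $\ub$ be $\ep_0$-small, $J\subset[-1,1]$ and $0\le\theta\le1$. Let $\K\ge1$ satisfy
\[
\int_JK\,dt\le\K,\qquad\int\theta'^2dt\le100\,\K^{1/10},
\]
and define $R\ge1$ by $R^{d+2}=\K^{9/10}$. Then there are countably many disjoint cubes $\Gamma$ of total volume $O(R^n)$, planes $\Pi_\Gamma$ and cutoffs $\xi_\Gamma\in\mathcal C_c^\infty(\Gamma)$ such that
\begin{gather}
\Big|\int\psi\Big\langle4G-\sum_\Gamma\xi_\Gamma^2e_{\Pi_\Gamma^\perp}\Big\rangle\Big|\lesssim(\ep+R\Lip\psi)\K\qquad\text{for all }\psi:\R^n\to[0,1],\label{d1}\\
\av P\lesssim\Big(\K\sum_\Gamma\int_\Gamma\av{e_{\Pi_\Gamma}}\Big)^{1/2}+\ep\K,\label{d2}\\
\int\Big\langle\rho\sum_\Gamma|\nabla\xi_\Gamma|^2+\frac{|\ub|^3}{1+\|\ub\|_{n/2}}\Big(1-\sum_\Gamma\xi_\Gamma^3\Big)\Big\rangle\lesssim\ep\K .\label{d3}
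\end{gather}
The implied constants do not depend on $\ep$.
\end{pro}
\begin{proof}
Put $D=d+9/10$. We use a large odd integer $b$, independent of $\ep$. In this proof $C$ and $\lesssim$ do not depend on $b$, while $C_b$ may. Given $\ep$, we choose $\eta$ small, then $\delta$ small, then $N$ large, and finally $\ep_0\le\delta^2$ small.

\smallskip\noindent{\bf Step 1.} \emph{The set where the charge concentrates.}
Call $B(y,s)$ \emph{heavy} if $\int_{B(y,s)}\rho(t)\ge\delta s^d$ for some $t\in J$. Since
\begin{equation}\label{vw}
\int_{B(y,s)}\rho\lesssim\int_{B(y,s)}|\vb|^2+\ep_0^2s^d,
\end{equation}
heavy balls have $s^d\lesssim\ep_0^2/\delta$. Define the $1$-Lipschitz function
\[
r(x)=\sup\{(2s-|x-y|)_+:\ B(y,s)\text{ heavy}\}\le1,\qquad O=\{r>0\},
\]
with $r=0$ if there is no heavy ball. No ball $B(x,s)$ with $s>r(x)/2$ is heavy. By \eqref{hed},
\begin{equation}\label{off}
|\ub|^3\lesssim\sqrt\delta\,e^*\quad\text{on }(\R^n\setminus O)\times J .
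\end{equation}

Fix a large constant $A_0$. Every heavy ball lies in a concentric heavy ball $B$ for which $A_0B$ is not heavy. Vitali's lemma selects among the latter a family $\mathsf B_i$, of radii $s_i$, such that the balls $A_0\mathsf B_i$ are disjoint and
\begin{equation}\label{vit}
\text{each }x\in O\text{ satisfies }x\in5A_0\mathsf B_i\text{ and }r(x)\le8s_i\text{ for some }i .
\end{equation}
We claim that
\begin{equation}\label{cont}
\mathcal H:=\sum_is_i^D\lesssim\delta^{-1}\ep_0^{9/10}\K^{11/20}\le\delta^{-1}\ep_0^{9/10}R^D .
\end{equation}
Let $M_i(t)=\int\chi_i^2\rho$, where $\chi_i$ is a standard cutoff equal to $1$ on $\mathsf B_i$ and supported in $2\mathsf B_i$. Let $K_i(t)=\int_{A_0\mathsf B_i}e$. As $A_0\mathsf B_i$ is not heavy, Poincar\'e's inequality gives
\[
M_i\le C(A_0)s_i^2K_i+CA_0^{-4}\delta s_i^d .
\]
So at times when $M_i\ge\delta s_i^d/2$ we have $M_i\lesssim s_i^2K_i$. By \eqref{vw} we also have $M_i\lesssim\int_{2\mathsf B_i}|\vb|^2$ at those times, and \eqref{laws} gives
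\[
|M_i'|\lesssim s_i^{-1}\sqrt{M_iK_i}\lesssim\min\big\{K_i,\ s_i^{-1}\|\vb\|_{L^2(2\mathsf B_i)}\sqrt{K_i}\big\}.
\]
The indices for which $M_i\ge\delta s_i^d/2$ on all of $J$ satisfy $\delta\sum s_i^d\lesssim\ep_0^2$. For each other index, $M_i$ crosses the interval $[\delta s_i^d/2,\delta s_i^d]$. Summing over these indices we get $\delta\sum s_i^d\lesssim\K$ and $\delta\sum s_i^{d+1}\lesssim\ep_0\K^{1/2}$. H\"older's inequality now gives \eqref{cont}. In particular $|O|\lesssim\K^{11/20}$, so that
\[
\nu'(O)\lesssim\K^{1/10}(1+|O|^{d/n})\lesssim\K .
\]

\smallskip\noindent{\bf Step 2.} \emph{Replacing $\av G$ by a measure of mass $O(\K)$.}
Take a Whitney covering of $O$ by balls $W=B(x_W,r(x_W)/100)$ whose triples have bounded overlap. Let $\chi_W$ be a subordinate partition of unity with $|\nabla\chi_W|\lesssim1/r(x_W)$. Each $W$ is $10^4\delta$-light. Let $\widetilde G$ be the measure that equals $\av G$ off $O$ and consists, in $O$, of the point masses $\int\chi_W\av G$ at the points $x_W$. Define
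\[
\tau=\mu+1_O\nu'+|\widetilde G|+\ep_0^{-1}R^2\int\theta'^2|\vb|^2dt .
\]
Lemma \ref{press}, applied to $\chi_W$, shows that $\tau(\R^n)\lesssim\K$. Applied to $\chi_W(\psi-\psi(x_W))$, for $\psi$ bounded and Lipschitz, it gives
\begin{equation}\label{whit}
\Big|\int\psi\av G-\int\psi\,d\widetilde G\Big|\lesssim\Lip\psi\sum_{W\cap\operatorname{supp}\psi\ne\emptyset}r(x_W)\,\tau(3W).
\end{equation}

\smallskip\noindent{\bf Step 3.} \emph{Scales of slow decay.}
For $x\in O$ and $k\ge0$ let $r_k=Rb^{-k}$, $B_k=B(x,r_k)$ and
\[
\Omega_k=\tau(B_k)+\delta^{-2}r_k^{-2}\nu(B_k)+\K b^{-k(d+2)} .
\]
Clearly $\Omega_{k+1}\le b^2\Omega_k$. By \eqref{vw},
\begin{equation}\label{Om}
\Omega_0\lesssim\K,\qquad r_k^2\nu'(B_k)\lesssim\ep_0\Omega_k .
\end{equation}
Let $k_*$ be the least $k$ with $\sup_{B_k}r>\delta r_k$. Call $k<k_*$ \emph{slow} for $x$ if
\[
\K\le b^{kD}\Omega_k\le b^{(k+1)D}\Omega_{k+1}.
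\]
Let $\widehat{\mathsf B}_i=(5A_0+8/\delta)\mathsf B_i$. Discard the points of those $\widehat{\mathsf B}_i$ for which $\tau(\widehat{\mathsf B}_i)\le\ep\K s_i^D/\mathcal H$. They form a set of $\tau$-measure at most $\ep\K$.

Let $x\in O$ be a remaining point. By \eqref{vit} there is $i$ with $x\in\widehat{\mathsf B}_i$ and $\delta r_{k_*}\le8s_i$. Let $k$ be the largest index with $r_k\ge\operatorname{diam}\widehat{\mathsf B}_i$. Then $0\le k<k_*$, and \eqref{cont} gives
\[
b^{kD}\Omega_k\ge C_b^{-1}\ep\,\delta^{D+1}\ep_0^{-9/10}\K .
\]
The sequence $b^{kD}\Omega_k$ starts at $O(\K)$ and grows at most by the factor $b^{D+2}$ in each step. Hence $x$ has at least $N$ slow indices, if $\ep_0$ is small.

Next let $\lambda_k=r_k^{-2}\av{|\ub-\phi_{r_k}*\ub|^2}$. By Plancherel's theorem, $\sum_k\lambda_k(\R^n)\lesssim\K$. Call $k$ \emph{rough} for $x$ if $\delta^{-2}b^2\lambda_k(B_{k+1})>\tau(B_{k+1})$. For any measure $\lambda$ and any $s>0$,
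\[
\int\frac{\lambda(B(x,s))}{\tau(B(x,s))}\,d\tau(x)\lesssim\lambda(\R^n),
\]
by Fubini's theorem and a covering with balls of radius $s/2$. So the number of rough indices has $\tau$-integral at most $C_b\delta^{-2}\K$. Bounding $\phi_{r_k}*\ub$ in $L^\infty(B_{k+1})$, we get
\[
r_{k+1}^{-2}\nu(B_{k+1})\lesssim b^{-d-2}r_k^{-2}\nu(B_k)+b^2\lambda_k(B_{k+1}).
\]
If $k$ is not rough, it follows that $\Omega_{k+1}\lesssim\tau(B_{k+1})+b^{-d-2}\Omega_k$. If $k$ is also slow and $b$ is large, the last term can be absorbed, and
\begin{equation}\label{slow}
\Omega_k\lesssim b^D\tau(B_{k+1}).
\end{equation}

\smallskip\noindent{\bf Step 4.} \emph{Selection of the cubes.}
We use a random grid, as in \cite{NTV}. Consider the nested $b$-adic grids with sides $\ell_k=r_k/(10n)$, translated by a vector uniformly distributed in $[0,\ell_0)^n$. Let $\Gamma_k(x)$ be the cube of generation $k$ containing $x$. Let $\partial_k$ be the set of points within distance $\eta\ell_k$ of the boundaries of the cubes of generation $k$.

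Call $k$ \emph{central} for $x$ if $\Gamma_{k+1}(x)$ is the middle child of $\Gamma_k(x)$. For fixed $x$ these events are independent and have probability $b^{-n}$. Call $k$ \emph{thick} if $\tau(\partial_k\cap B_k)>\sqrt\eta\,\tau(B_k)$. This event has probability $O(\sqrt\eta)$. By the inequalities of Chebyshev and Markov, and by Fubini's theorem, we can fix the grid so that the following holds. For all remaining $x$ outside a set of $\tau$-measure $C_b(N^{-1}+\sqrt\eta)\K$, at least $\frac12b^{-n}N$ of the first $N$ slow indices are central, and at most $\frac18b^{-n}N$ of them are thick.

The ratios $\mathsf Z_k=(\av A,\widetilde G)(\Gamma_k)/\tau(\Gamma_k)$ form a bounded martingale for $\tau$. Fix $m=m(\delta)$ with $b^{-m}\le\delta$. Call $k$ \emph{unstable} for $x$ if
\[
\int_{\Gamma_k(x)}|\mathsf Z_{k+m}-\mathsf Z_k|^2d\tau>\delta^2\tau(\Gamma_k(x)).
\]
By orthogonality of martingale increments, the number of unstable indices has $\tau$-integral $O(m\delta^{-2}\K)$.

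With our choice of $\eta$ and $N$, every $x\in O$ outside a set of $\tau$-measure $2\ep\K$ therefore has an index $k$ that is slow and central, and is not rough, thick or unstable. Our cubes $\Gamma$ are the maximal ones among the corresponding $\Gamma_k(x)$. By \eqref{off},
\begin{equation}\label{rest}
\tau\Big(O\setminus\bigcup\Gamma\Big)+|\widetilde G|\Big(\R^n\setminus\bigcup\Gamma\Big)\lesssim\ep\K .
\end{equation}

Fix one of them, $\Gamma=\Gamma_k(x)$, of side $\ell$. Since $k$ is central, $B_{k+1}$ lies within distance $20n\ell/b$ of the center of $\Gamma$. So \eqref{slow} gives $\Omega_k\le C_b\tau(\Gamma)$. By \eqref{Om} and the definitions,
\begin{equation}\label{good}
\ell^{-2}\nu(\Gamma)+\ell^2\nu'(\Gamma)\le C_b\delta^2\tau(\Gamma),\quad\tau(\Gamma\cap\partial_k)\le C_b\sqrt\eta\,\tau(\Gamma),\quad\K(\ell/R)^D\le C_b\tau(\Gamma).
\end{equation}
The last inequality shows that the total volume of the cubes is at most $C_bR^n$. Write $(A_\Gamma,G_\Gamma)$ for the value of $\mathsf Z_k$ on $\Gamma$. If $\psi$ is supported in $\Gamma$ and $|\psi|+\ell|\nabla\psi|\le1$, then
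\begin{equation}\label{stab}
\Big|\int\psi\av A-A_\Gamma\int\psi\,d\tau\Big|+\Big|\int\psi\av G-G_\Gamma\int\psi\,d\tau\Big|\le C_b\delta\,\tau(\Gamma).
\end{equation}
To see this, first pass from $\av G$ to $\widetilde G$ by \eqref{whit}, using $r\le\delta r_k$ on $B_k$. Then replace $\psi$ by a constant on each cube of generation $k+m$, and use that $k$ is not unstable.

\smallskip\noindent{\bf Step 5.} \emph{The rank of the stress.}
Let $\mathsf T=A_\Gamma-G_\Gamma\operatorname{Id}$. We claim that at most $d$ eigenvalues of $\mathsf T$ have modulus $\ge\sqrt\delta$. Rescale so that $\Gamma$ is the unit cube centered at $0$. For time-independent $X\in\mathcal C_c^\infty(\Gamma)$, \eqref{vir}, \eqref{good} and \eqref{stab} give
\[
\Big|\int\mathsf T:DX\,d\tau\Big|\le C_b\delta\|X\|_{\mathcal C^2}\tau(\Gamma).
\]
Suppose that the claim fails. Let $V$ be spanned by $d+1$ orthogonal eigenvectors with such eigenvalues. Take a smooth $\varphi$ with $1_{[0,1/10]}\le\varphi\le1_{[0,1/5]}$ on $[0,\infty)$, and let $b'=b/(200n)$. The function
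\[
g(x)=\big(\varphi(b'|x_V|)-(b')^{-d-1}\varphi(|x_V|)\big)\,\varphi(|x_{V^\perp}|)
\]
has integral zero in $x_V$. Hence $g=\dv X_0$ for some $X_0\in\mathcal C_c^\infty(\Gamma;V)$ with $\|X_0\|_{\mathcal C^2}\le C_b$. For $X=(\mathsf T|_V)^{-1}X_0$ we have $\mathsf T:DX=g$. We obtain
\[
\tau(B_{k+1})\le(Cb^{-d-1}+C_b\sqrt\delta)\,\tau(\Gamma).
\]
Since $\tau(\Gamma)\le\Omega_k$ and $D<d+1$, this contradicts \eqref{slow} for $b$ large and $\delta$ small. This fixes $b$ and proves the claim. Thus there is a plane $\Pi_\Gamma$ with
\begin{equation}\label{four}
\Big|\int_\Gamma\av{e_{\Pi_\Gamma^\perp}}-4\widetilde G(\Gamma)\Big|\le4\sqrt\delta\,\tau(\Gamma).
\end{equation}

\smallskip\noindent{\bf Step 6.} \emph{Conclusion.}
Take $\xi_\Gamma=1$ on $\Gamma\setminus\partial_k$, with $|\nabla\xi_\Gamma|\lesssim1/(\eta\ell)$. To prove \eqref{d1}, pass to $\widetilde G$ by \eqref{whit} and replace $\psi$ by a constant on each $\Gamma$. This costs $O(R\K\Lip\psi)$. Then apply \eqref{rest}, \eqref{good} and \eqref{four}. Estimate \eqref{d3} follows from \eqref{hed}, \eqref{off}, \eqref{rest} and \eqref{good}.

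For \eqref{d2}, apply Lemma \ref{plane} to the ball of radius $\ell/10$ concentric with $\Gamma$. This ball is $\delta$-light, because $r\le\delta r_k$ on $\Gamma$. Take $\chi=1$ on the ball of half that radius, so that $\tau(\Gamma)\le C_b\int\chi\,d\tau$ by \eqref{slow}. Then \eqref{stab} and \eqref{good} give
\[
|\widetilde G(\Gamma)|=|G_\Gamma|\tau(\Gamma)\le C_b\Big(\tau(\Gamma)\int_\Gamma\av{e_{\Pi_\Gamma}}\Big)^{1/2}+C_b\delta^{1/16}\tau(\Gamma).
\]
Sum over $\Gamma$, and use \eqref{rest} and $\av P=2\widetilde G(\R^n)$.
\end{proof}

\subsection{Proof of Theorem \ref{avg}}
The theorem follows by applying the next lemma to $\ub^{T,t_0}$.

\begin{lem}\label{apriori}
There is $\ep_1>0$ such that every $\ep_1$-small solution satisfies $\int_{-1/2}^{1/2}K\,dt\lesssim1+E_+$.
\end{lem}
\begin{proof}
In the setting of Proposition \ref{dec}, take $\psi=1$ in \eqref{d1}. As $K-2P\le E$, we get
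\[
\sum_\Gamma\int_\Gamma\av{e_{\Pi_\Gamma}}\le\av{K-2P}+C\ep\K\le2E_++C\ep\K .
\]
Insert this in \eqref{d2} and fix $\ep$ small. This determines $\ep_1$ and yields
\begin{equation}\label{abs}
\av K\le2E_++2\av P\le CE_++\K/4 .
\end{equation}

Let $a(s)=\int_{-s}^sK\,dt$. Suppose that $a(1/2)\ge C_1(1+E_+)$ with $C_1$ large. Define $s_0=1/2$ and $s_{i+1}=s_i+a(s_i)^{-1/10}$. We claim that $a(s_{i+1})>2a(s_i)$ as long as $s_{i+1}\le1$. If not, take $J=[-s_{i+1},s_{i+1}]$, $\K=2a(s_i)$, and $\theta$ piecewise linear and equal to $1$ on $[-s_i,s_i]$. Then \eqref{abs} gives $a(s_i)\le2CE_+$, which is false.

By induction, $s_{i+1}-s_i\le(2^iC_1)^{-1/10}$ and $s_i<1$ for all $i$. Thus $a(1)=\infty$, contrary to the continuity of $K$ on $[-1,1]$.
\end{proof}

\section{Blow-up results}\label{s.blow}

Recall $S$, $H$ and $\mm$ from \eqref{H} and \eqref{level}. We can now state the main theorem.

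\begin{teore}\label{main}
Assume \textnormal{(H1)--(H5)}, let $n\in\{5,6\}$, and let $(\omega,\cb)$ be admissible. Suppose that either
\begin{itemize}
\item[(i)] $\ub_0\in\mathbf H^1$, or
\item[(ii)] $n=6$, $(\omega,\cb)=(0,0)$ and $\ub_0\in\mathbf X$.
\end{itemize}
If
\begin{equation}\label{hyp}
S(\ub_0)<\mm(\omega,\cb)\qquad\text{and}\qquad H(\ub_0)<3P(\ub_0),
\end{equation}
then the maximal interval of existence $I$ of the solution of \eqref{sys} is bounded.
\end{teore}

The following explicit consequence contains the theorem of \cite{NP}.

\begin{coro}\label{cor}
Assume \textnormal{(H1)--(H8)} of \cite{NP}. Let $0\ne\ub_0\in\mathbf H^1$, $a=\max_km_k/\sigma_k$, and
\[
\mathfrak p=0\qquad\text{or}\qquad\mathfrak p=\frac{|\M(\ub_0)|^2}{4aQ(\ub_0)} .
\]
If \eqref{old} holds with $E(\ub_0)-\mathfrak p$ and $K(\ub_0)-\mathfrak p$ in place of $E(\ub_0)$ and $K(\ub_0)$, then $I$ is bounded. For $n=6$ and $\mathfrak p=0$ it suffices that $\ub_0\in\mathbf X$.
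\end{coro}

We begin with a lemma that is needed only when $\cb\ne0$. It shows that, near a lump of substantial charge, the four virial directions can be taken orthogonal to the momentum. We write $\M_{\Pi^\perp}$ for the projection of $\M$ on $\Pi^\perp$. From now on constants may depend on $\ub$, $\omega$ and $\cb$.

\begin{lem}\label{lump}
Let $\ub$ be an $\mathbf H^1$ solution on $[0,\infty)$ and let $\epsilon>0$. Along a sequence $T\to\infty$ there are times $t_0\ge2T$, planes $\Pi_1,\dots,\Pi_N$ and smooth cutoffs $\zeta_0,\dots,\zeta_N$ with the following properties. The number $N\ge0$ is fixed, $|\nabla\zeta_i|=O(1/T)$, the supports are disjoint, and they are compact for $i\ge1$. With $\theta=(1-|t-t_0|/T)_+$,
\begin{gather}
\int_{B(x,1)}\zeta_0^2\rho(t)\le\epsilon\qquad\text{for all }x\in\R^n,\ |t-t_0|\le T,\label{l1}\\
\int(1-\zeta_0^2)\av{4G}=\sum_{i\ge1}\int\zeta_i^2\av{e_{\Pi_i^\perp}}+o(T),\label{l2}\\
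\sum_{i\ge1}\av{|\M_{\Pi_i^\perp}(\zeta_i\ub)|}+\int\Big(1-\sum_{i\ge0}\zeta_i^3\Big)\av{e^*}=o(T).\label{l3}
\end{gather}
\end{lem}
\begin{proof}
In this proof constants may depend on $\epsilon$. By Theorem \ref{avg}, the averages of $K$ over long intervals far from $t=0$ are bounded.

Let $L$ be a large integer. For $T=L^{3i}$, $1\le i\le L$, the ranges $[T/L,LT]$ are disjoint. We apply the pigeonhole principle first to $i$, and then to the consecutive subintervals of length $4T$ of $[4L^{3L},8L^{3L}]$. This gives $T$ and $J=[t_0-2T,t_0+2T]$ with
\begin{equation}\label{gap}
\int_J\iint_{T/L\le|x-x'|\le LT}\rho(x)\,(\rho+e^*)(x')\,dx\,dx'\,dt\lesssim T/L=o(T).
\end{equation}

Let $\Sigma$ be the set of $x$ such that $\int_{B(x,1)}\rho(t)\ge\epsilon$ for some $t\in J$. By \eqref{laws}, on a subinterval of $J$ of length $s$ the quantity $(\int\zeta^2\rho)^{1/2}$ varies by $O(\sqrt{sT}\,\|\nabla\zeta\|_\infty)$. So there is $C_1$ such that each $x\in\Sigma$ satisfies
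\[
\int_J\int_{B(x,T)}\rho\gtrsim T,\qquad\inf_{t\in J}\int_{B(x,C_1T)}\rho(t)\ge\epsilon/4 .
\]
By the first inequality, $\Sigma$ is covered by a bounded number of balls of radius $2T$. Along a subsequence, $\Sigma$ is therefore covered by $N$ balls $B(x_i,r)$ with $x_i\in\Sigma$ and $|x_i-x_{i'}|/T\to\infty$ for $i\ne i'$. Here $r=C_2T$ for a constant $C_2\ge2C_1$. By the second inequality and \eqref{gap},
\begin{equation}\label{shell}
\int_J\int_{r\le|x-x_i|\le6r}(\rho+e^*)=o(T).
\end{equation}
For $i\ge1$ let $\zeta_i$ be a standard cutoff, equal to $1$ on $B(x_i,2r)$ and supported in $B(x_i,3r)$. Let $\zeta_0$ vanish on the balls $B(x_i,4r)$ and equal $1$ outside the balls $B(x_i,5r)$. Then \eqref{l1} holds, and the last term of \eqref{l3} is $o(T)$.

For the moment let $\theta$ be any function supported in $J$ with $|\theta'|\lesssim1/T$. Let $\psi(x)$ be supported in $\{2r\le|x-x_i|\le5r\}$, with $|\psi|+r|\nabla\psi|\lesssim1$. Balls of radius $r/10$ are light, because the charge is finite. So Lemma \ref{press} and \eqref{shell} give, uniformly in $\theta$ and $\psi$,
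\begin{equation}\label{shellG}
\int\psi\av G=o(T).
\end{equation}
Take $X$ in \eqref{vir} to be $r\zeta_i^2$ times a constant vector. By \eqref{shell} and \eqref{shellG} we get $\int(\theta^2)'\M(\zeta_i\ub)\,dt=o(1)$. By polarization, $\int\varphi'\M(\zeta_i\ub)\,dt=o(1)$ uniformly for $\varphi$ supported in $J'=[t_0-T,t_0+T]$ with $|\varphi'|\le1/T$. By duality,
\[
\int_{J'}|\M(\zeta_i\ub)-\M_i|\,dt=o(T),
\]
where $\M_i$ is the average of $\M(\zeta_i\ub)$ over $J'$. Choose a plane $\Pi_i$ containing $\M_i$. This proves \eqref{l3}.

Now let $\theta$ be as in the statement, and let $X=\zeta_i^2\,(x-x_i)_{\Pi_i^\perp}$. Let $\overline x(t)$ be the center of mass of $\zeta_i^2\rho$, and $\mathcal V=\int|x-\overline x|^2\zeta_i^2\rho$. Then
\[
\mathcal V^2\lesssim r^2\iint|x-x'|^2(\zeta_i^2\rho)(x)(\zeta_i^2\rho)(x')\,dx\,dx',
\]
so $\int_J\mathcal V^2dt=o(T^5)$ by \eqref{gap}. Since
\[
\Big|\int p\cdot X\Big|\lesssim r|\M_{\Pi_i^\perp}(\zeta_i\ub)|+(\mathcal VK)^{1/2},
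\]
the last term of \eqref{vir} is $o(T)$. Using \eqref{shell} and \eqref{shellG}, we obtain $\int\zeta_i^2\av{e_{\Pi_i^\perp}-4G}=o(T)$. Summing in $i$ and applying \eqref{shellG} to $1-\sum_{i\ge0}\zeta_i^2$ gives \eqref{l2}.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Suppose that $I\supset[0,\infty)$. The argument for negative times is the same. By \eqref{level}, and by density in case (ii),
\begin{equation}\label{sob}
\sqrt{27\mm}\,P(\vb)\le H(\vb)^{3/2}.
\end{equation}
Together with \eqref{hyp} this gives $H(\ub_0)>3\mm$. It also shows that $H=3\mm$ implies $S\ge\mm$. Since $S$ is conserved,
\begin{equation}\label{trap}
H(\ub(t))>3\mm\qquad\text{for all }t\in I .
\end{equation}

Let $\mathcal F$ be a family of pairs $(\xi,\Pi)$, in which the $\xi$ are cutoffs with disjoint compact supports and the $\Pi$ are planes. At a given time define
\begin{gather*}
K_\perp=\sum_{\mathcal F}\int\xi^2e_{\Pi^\perp},\\
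\mathrm{Err}=\int\rho\sum_{\mathcal F}|\nabla\xi|^2+\int\frac{|\ub|^3}{1+\|\ub\|_{n/2}}\Big(1-\sum_{\mathcal F}\xi^3\Big)+\sum_{\mathcal F}|\cb\cdot\M_{\Pi^\perp}(\xi\ub)| .
\end{gather*}

\smallskip\noindent{\bf Claim.} For every $\ep\in(0,1)$ there is a probability measure on pairs $(t,\mathcal F)$ whose expectation $\mathbb E$ satisfies
\begin{equation}\label{exp}
\mathbb EK\le C,\qquad|\mathbb E(K_\perp-2P)|+\mathbb E\,\mathrm{Err}\le C\ep,
\end{equation}
with $C$ independent of $\ep$.

Fix $T_1$ large, depending on $\ep$. By Lemmas \ref{small} and \ref{apriori}, Proposition \ref{dec} applies to $\ub^{T_1,t_1}$ for $t_1=T_1$, with $J=[-\frac12,\frac12]$ and $\K=CT_1^{1-d/2}$. In case (i) it applies for every $t_1\ge T_1$. Let $R_1=R\sqrt{T_1}$. In the original variables the cubes have total volume $O(R_1^n)$, and the right-hand sides of \eqref{d1} and \eqref{d3} become
\begin{equation}\label{orig}
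C(\ep+R_1\Lip\psi)T_1\qquad\text{and}\qquad C\ep T_1 .
\end{equation}
Let $\vartheta(t)=\cos(\pi t/T_1)$ for $|t|\le T_1/2$, and $\vartheta=0$ elsewhere. If $\cb=0$, take $\theta=\vartheta(t-T_1)$, $\mathcal F=\{(\xi_\Gamma,\Pi_\Gamma)\}$ and the probability measure proportional to $\theta^2dt$. Then \eqref{exp} follows from \eqref{orig} with $\psi=1$.

Now let $\cb\ne0$, so that the charge is finite. Recall Lions' inequality
\[
\|v\|_{2+4/n}^{2+4/n}\lesssim\sup_x\|v\|_{L^2(B(x,1))}^{4/n}\|v\|_{H^1}^2 .
\]
Together with H\"older's inequality, it allows us to choose $\epsilon$ so small that \eqref{l1} implies
\begin{equation}\label{lions}
\int_U\zeta_0^2\rho\le\ep^2(1+K)\qquad\text{for every set $U$ of volume }O(R_1^n).
\end{equation}
Apply Lemma \ref{lump} with this $\epsilon$ and with $T$ very large. Split its time cutoff by setting $\theta_j=\theta\,\vartheta(t-jT_1/2)$, $j\in\mathbb Z$. Then $\sum\theta_j^2=\theta^2$, and $O(T/T_1)$ of the $\theta_j$ are nonzero. For each of them take the cubes given by Proposition \ref{dec}, and set
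\[
\mathcal F_j=\{(\zeta_i,\Pi_i):i\ge1\}\cup\{(\zeta_0\xi_\Gamma,\Pi_\Gamma)\}.
\]
Give $(t,\mathcal F_j)$ a weight proportional to $\theta_j^2dt$. Theorem \ref{avg} bounds $\mathbb EK$. Summing \eqref{d1} over $j$ with $\psi=\zeta_0^2$, and adding \eqref{l2}, bounds $\mathbb E(K_\perp-2P)$. The first two terms of $\mathrm{Err}$ are controlled by \eqref{d3}, \eqref{l3} and $|\nabla\zeta_i|=O(1/T)$. For the third we use \eqref{l3} and the bound
\[
\sum_\Gamma|\M(\zeta_0\xi_\Gamma\ub)|\lesssim\ep(1+K),
\]
which follows from \eqref{CS} and \eqref{lions}. This proves the claim.

\smallskip
Let $g=\mm-S(\ub_0)>0$ and $\eta=g/(2C)$, with $C$ as in \eqref{exp}. For each small $\ep$ there is a pair $(t,\mathcal F)$ at which
\[
K_\perp-2P-\eta K-\ep^{-1/2}\mathrm{Err}\ge-g .
\]
On the other hand, $K_\perp-2P\le K-2P\le E$. So, as $\ep\to0$, at these pairs $K$ stays bounded and $\mathrm{Err}\to0$. Then $\|\ub\|_{n/2}$, $P$ and $H=S+2P$ stay bounded as well. Along a subsequence $H$, $P$ and $K_\perp$ converge to numbers $H_*$, $P_*$ and $K_*$. By \eqref{trap} and the choice of the pairs,
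\begin{equation}\label{lim}
H_*\ge3\mm,\qquad H_*-2P_*=S(\ub_0)<\mm,\qquad h:=H_*-K_*\le\mm .
\end{equation}
In particular $P_*>0$.

For $(\xi,\Pi)\in\mathcal F$ let $\vb=\xi\ub$. For $\lambda>0$ and $(y,z)\in\Pi\times\Pi^\perp$ put $\vb^\lambda(y,z)=\lambda^2\vb(y,\lambda z)$. This dilation preserves the $L^2$ norm of each component. If $K_{\Pi^\perp}$ denotes the part of $K$ that comes from the $z$ derivatives, then
\[
P(\vb^\lambda)=\lambda^2P(\vb),\qquad H(\vb^\lambda)=H(\vb)+(\lambda^2-1)K_{\Pi^\perp}(\vb)-(\lambda-1)\,\cb\cdot\M_{\Pi^\perp}(\vb).
\]
Since $\mathrm{Err}\to0$ and the integrand in \eqref{H} is nonnegative,
\[
\sum_{\mathcal F}P(\vb)\to P_*,\qquad\sum_{\mathcal F}K_{\Pi^\perp}(\vb)\to K_*,\qquad\limsup\sum_{\mathcal F}H(\vb)\le H_* .
\]
Apply \eqref{sob} to each $\vb^\lambda$ and sum, using $\sum a_i^{3/2}\le(\sum a_i)^{3/2}$. In the limit,
\[
(\sqrt{27\mm}\,\lambda^2P_*)^{2/3}\le\lambda^2K_*+h\qquad\text{for all }\lambda>0 .
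\]
Letting $\lambda\to0$ and $\lambda\to\infty$ shows that $h>0$ and $K_*>0$. The choice $\lambda^2=2h/K_*$ gives $2P_*\le sK_*$, where $s=\sqrt{h/\mm}\le1$. Therefore
\[
S(\ub_0)\ge H_*-s(H_*-\mm s^2)\ge\mm(3-3s+s^3)=\mm+\mm(1-s)^2(2+s)\ge\mm .
\]
This contradicts \eqref{lim} and proves the theorem. \qed

\subsection{Proof of Corollary \ref{cor}}
Take $\cb=0$ or $\cb=\M(\ub_0)/(2aQ(\ub_0))$, according to the choice of $\mathfrak p$. Let $\omega=\omega_0+a|\cb|^2$, where $\omega_0=Q(\psib)^2/Q(\ub_0)^2$ if $n=5$, and $\omega_0=0$ if $n=6$. In the latter case the terms containing $\omega_0$ below are omitted. We have $b_k\ge\alpha_k\sigma_k\omega_0/2$. By the diamagnetic inequality,
\[
H(\vb)\ge(K+\omega_0Q)(|v_1|,\dots,|v_l|).
\]
Now use \eqref{GN} and, for $n=5$, the inequality $K+\omega_0Q\ge6(K/5)^{5/6}(\omega_0Q)^{1/6}$. We obtain $\mm\ge\mm_0$, where
\[
\mm_0=2Q(\psib)^2/Q(\ub_0)\quad(n=5),\qquad\mm_0=\E(\psib)\quad(n=6).
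\]
So $(\omega,\cb)$ is admissible. At $\ub_0$ we have $S=E-\mathfrak p+\omega_0Q$ and $H\ge K-\mathfrak p+\omega_0Q$. The hypotheses and \eqref{GN} thus give $S<\mm_0$ and $H>3\mm_0>3S$. The inequality $H>3S$ is the same as $H<3P$, so Theorem \ref{main} applies. \qed

\begin{obs}
The criterion reaches arbitrarily large energies. The last proof, with $\omega_0$ small if $n=5$, shows that every nonzero datum with $E\le|\M|^2/(4aQ)$ blows up. Take $u_{0k}=\lambda e^{i\sigma_k\xi\cdot x}\phi_k$, with $\boldsymbol\phi\in\mathbf H^1$ real and $P(\boldsymbol\phi)>0$. By (H3) and (H4), $P(\ub_0)=\lambda^3P(\boldsymbol\phi)$. For each $\xi$ there is $\lambda\ge K(\boldsymbol\phi)/(2P(\boldsymbol\phi))$ with $E=|\M|^2/(4aQ)=|\xi|^2Q/a$. Both $E$ and $QE$ then tend to infinity with $|\xi|$.
\end{obs}

\begin{obs}
Suppose that the infimum \eqref{level} is attained. A multiple $\boldsymbol\phi$ of the minimizer satisfies $H=3P=3\mm$ and $S=\mm$, and it is the profile of a traveling wave. So the conditions \eqref{hyp} cannot both be made non-strict. For every $\lambda>1$ the datum $\lambda\boldsymbol\phi$ satisfies \eqref{hyp}. Hence the traveling wave is unstable by finite time blow-up.

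If $n=5$, Theorem \ref{main} is an exact criterion below the level $\mm$. Indeed, if $S(\ub_0)<\mm$ and $H(\ub_0)\ge3P(\ub_0)$, then $H<3\mm$ initially, and hence for all times. Since $K\lesssim H+Q$, the solution is global.
\end{obs}

\begin{obs}
We do not classify the solutions with $S(\ub_0)=\mm$. Also, Theorem \ref{avg} bounds $K$ only on average, and it leaves open whether every global solution is bounded in $\mathbf H^1$.
\end{obs}

\end{document}
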